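\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Trace}

\title{The stochastic Airy semigroup through quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

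\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorin and Shkolnikov that high powers of random tridiagonal matrices converge to the stochastic Airy semigroup, in distribution and in moments, together with their traces. The noise in the matrix is recorded in one path, and a summation by parts shows that the powers are asymptotically continuous in that path. No strong invariance principle and no estimate on local times of random walks is needed.

The same proof gives uniform convergence of the kernels, under a weaker tail assumption on the entries.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the edge of the spectrum of random tridiagonal matrices. The main example is the model of Dumitriu and Edelman \cite{DE} for the Gaussian $\beta$ ensemble. Its largest eigenvalues are described in the limit by the stochastic Airy operator, as predicted in \cite{ES} and proved by Ram\'irez, Rider and Vir\'ag \cite{RRV}. Gorin and Shkolnikov \cite{GS} found a second description. They showed that the powers of order $N^{2/3}$ of the $N\times N$ matrix converge to a random integral operator, whose kernel is a Feynman--Kac functional of a Brownian bridge and its local times.

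\medskip

The proof in \cite{GS} expands the power into a sum over lattice paths. It couples random walk bridges and their local times to Brownian ones with explicit error rates, and bounds exponential moments of the local times by means of the quantile and Vervaat transforms. The diagonal entries are resummed with the Newton identities, and a truncation argument leads from moments to distributions. The extensions to spiked matrices \cite{GLS} and to more general tridiagonal matrices \cite{GL1} also rest on strong invariance principles for occupation measures. A different line of work \cite{RRV}, \cite{BV}, \cite{KRV}, \cite{Kw} proves convergence of eigenvalues, eigenvectors or resolvents, and a Feynman--Kac formula for the limiting operator is derived directly in \cite{GL2}. Such convergence does not by itself control traces, moments, or growing test functions, all of which are part of the theorem of \cite{GS}.

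\medskip

Here we prove the whole theorem without using any of these results. We regard the matrix as a function of the path $w$ formed by the partial sums of its noise. One inequality for its quadratic form then shows, for each fixed $w$, that the kernel of the matrix exponential decays exponentially, is equicontinuous, and is a locally Lipschitz function of $w$ in operator norm, all uniformly in $N$. A scalar inequality replaces the power by the exponential. It is therefore enough to compute the limit when $w$ is deterministic and piecewise linear, which is an application of Donsker's theorem. The constants in these bounds depend on $w$ through a single integer, and a tail bound for that integer yields all the moments.

\medskip

Most of the individual devices have a history. Splitting the noise into a local average and a remainder that is summed by parts, and arguing for a fixed realization of the noise, are ideas of \cite{RRV}, see also \cite{BV}. Ledoux and Rider \cite{LR} bound the tail of the largest eigenvalue by adapting the averaging scale to the size of the deviation, as we do. Conjugation by exponential weights goes back to \cite{CT}, \cite{Da}, and weights that vary with time appear in \cite{HL}. The comparison of powers with exponentials is in the spirit of \cite{Ch}. Continuity of a Schr\"odinger operator in the primitive of its potential is known from \cite{SS}, and the white noise Feynman--Kac formula is reached by smoothing the noise in \cite{GL2}. Our contribution is to combine them into bounds on the matrices that are strong enough to give the full theorem. Apart from textbook facts about weak convergence and Brownian motion \cite{Bi}, \cite{RY}, everything we use is proved below.

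\medskip

\noindent{\bf Notation.} The letters $C,c$ denote positive constants that may differ between occurrences. They may depend on the time parameter and on the laws of the entries, but not on $N$, on the path $w$, or on the integers $n$ and $p$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\rr_{\ge0})$, and $\|\cdot\|_{\rm op}$ for the operator norm.

\section{Setup and results}

Let $\fa(m)$, $\xi(m)$, $m\in\nn$ be mutually independent real random variables. Let $M_N$ be the symmetric tridiagonal $N\times N$ matrix with
\[
M_N[m,m]=\fa(m),\qquad M_N[m,m+1]=\sqrt m+\xi(m).
\]

\begin{assumption}\label{ass}
There are constants $\beta>0$, $s_\fa,s_\xi\ge0$, $C>0$ and $0<\gamma<3/4$ with $s_\fa^2/4+s_\xi^2=1/\beta$ such that
\begin{enumerate}[(a)]
\item $\E[\fa(m)]$ and $\E[\xi(m)]$ are $o(m^{-1/3})$ as $m\to\infty$;
\item $\E[\fa(m)^2]\to s_\fa^2$ and $\E[\xi(m)^2]\to s_\xi^2$ as $m\to\infty$;
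\item $\E|\fa(m)|^\ell\le C^\ell\ell^{\gamma\ell}$ and $\E|\xi(m)|^\ell\le C^\ell\ell^{\gamma\ell}$ for all $m,\ell\in\nn$.
\end{enumerate}
\end{assumption}

This is the assumption of \cite{GS}, except that $\gamma<2/3$ is required there.

\medskip

Fix $T>0$ and an interval $\A\subset\rr_{\ge0}$, bounded or not. Obtain $M_{N;\A}$ from $M_N$ by setting to zero every row and column whose index $i$ has $N^{-1/3}(N-i+1/2)\notin\A$, and put
\[
\M(T,\A,N)=\frac12\bigg(\Big(\frac{M_{N;\A}}{2\sqrt N}\Big)^{k}+\Big(\frac{M_{N;\A}}{2\sqrt N}\Big)^{k-1}\bigg),\qquad k=\lfloor TN^{2/3}\rfloor .
\]
Let $\mathcal S$ consist of the locally integrable $f$ on $\rr_{\ge0}$ such that $f(x)=O(\exp(x^{1-\delta}))$ as $x\to\infty$ for some $\delta>0$. The vector $\pi_Nf\in\rr^N$ has $i$-th entry $N^{1/6}\int_{N^{-1/3}(N-i)}^{N^{-1/3}(N-i+1)}f(x)\dd x$.

\medskip

Given a standard Brownian motion $W$, let $\U_\A(T)$ be the integral operator on $\rr_{\ge0}$ with kernel
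\begin{multline}\label{eq_K}
K_\A(x,y;T)=\frac{e^{-(x-y)^2/(2T)}}{\sqrt{2\pi T}}\\
\times\E_{B^{x,y}}\bigg[\mathbf 1_{\{\forall t:\,B^{x,y}(t)\in\A\}}
\exp\bigg(-\frac12\int_0^TB^{x,y}(t)\dd t+\frac1{\sqrt\beta}\int_0^\infty L_a(B^{x,y})\dd W(a)\bigg)\bigg].
\end{multline}
The expectation is over a Brownian bridge $B^{x,y}$ from $x$ to $y$ on $[0,T]$, independent of $W$, with local times $L_a(B^{x,y})$. For the stochastic integral one may take any jointly measurable version that equals the Wiener integral almost surely for each fixed bridge, such as the pathwise version used in \cite{GS}.

\begin{theorem}[Gorin and Shkolnikov \cite{GS}]\label{thm_main}
Let Assumption \ref{ass} hold and let $T>0$. Then $\U_\A(T)$ is almost surely trace class, and the following hold as $N\to\infty$, both in distribution and in the sense of moments.
\begin{enumerate}[(a)]
\item $(\pi_Nf)'\,\M(T,\A,N)\,(\pi_Ng)\to\int_0^\infty(\U_\A(T)f)(x)\,g(x)\dd x$ for all $f,g\in\mathcal S$.
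\item $\Tr\M(T,\A,N)\to\Tr\U_\A(T)$.
\item The limits (a) and (b) are joint over finitely many choices of $T,\A,f,g$.
\end{enumerate}
Jointly with these, and in distribution for the Skorokhod topology,
\begin{equation}\label{eq_W}
\sqrt\beta\,N^{-1/6}\sum_{m=N-\lfloor N^{1/3}a\rfloor}^N\Big(\xi(m)+\frac{\fa(m)}2\Big)\longrightarrow W(a),\qquad a\ge0.
\end{equation}
\end{theorem}

\begin{rmk}
The statement in the first arXiv version of \cite{GS} (Theorem 2.8) reads $T\ge0$, but the proof there is for $T>0$. The value $T=0$ has to be left out: $\M(0,\A,N)$ involves the inverse of a possibly singular matrix, and the projector onto $L^2(\A)$ has infinite trace.
\end{rmk}

We deduce Theorem \ref{thm_main} from a statement about kernels. Set
\[
h=N^{-1/3},\qquad I_j=[jh,(j+1)h),\qquad x_j=(j+\tfrac12)h,
\]
and from now on label rows and columns by $j=N-i\in\{0,\dots,N-1\}$. A matrix $Q$ is identified with the kernel $Q(x,y)$ that equals $h^{-1}Q_{jj'}$ on $I_j\times I_{j'}$ and vanishes elsewhere, and with the corresponding operator on $L^2(\rr_{\ge0})$. Then
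\begin{equation}\label{eq_dictionary}
(\pi_Nf)'Q(\pi_Ng)=\iint f(x)Q(x,y)g(y)\dd x\dd y,\qquad \Tr Q=\int Q(x,x)\dd x .
\end{equation}
For any kernel $Q$ let
\[
\|Q\|_{(T)}=\sup_{x,y\ge0}e^{T(x+y)/128}\,|Q(x,y)|.
\]

\begin{theorem}\label{thm_kernel}
Under Assumption \ref{ass}, one can realize $W$ and a copy of each $M_N$ on one probability space so that the following holds for every $T>0$ and $\A$. Almost surely, $K_\A(\cdot,\cdot;T)$ agrees almost everywhere with a continuous symmetric kernel $\K_T$. For every $p\in\nn$ we have $\E\|\K_T\|_{(T)}^p<\infty$ and
\[
\lim_{N\to\infty}\E\,\big\|\M(T,\A,N)-\K_T\big\|_{(T)}^p=0 .
\]
\end{theorem}

\noindent Both theorems are proved in Section \ref{sec_proof}.

\section{Tridiagonal matrices as functions of a path}

Let $\Lambda=\{0\le j<N:\ x_j\in\A\}$. For a function $w$ on $\rr_{\ge0}$ write
\[
\delta_m(w)=w\big((m+1)h/2\big)-w\big(mh/2\big),\qquad m\ge0,
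\]
for its increments over the halves of the cells $I_j$. With $c_j=\sqrt{1-(j+1)/N}$, define the symmetric tridiagonal matrix $P=P[w]$, indexed by $\Lambda$, by
\[
P_{jj}=h\,\delta_{2j}(w),\qquad P_{j,j+1}=\tfrac12\big(c_j+h\,\delta_{2j+1}(w)\big).
\]
Suppressing the dependence on $N$ and $\A$, we set
\[
H[w]=h^{-2}(1-P[w]),\qquad G_t[w]=e^{-tH[w]},\qquad \Phi(\lambda)=\tfrac12(\lambda^k+\lambda^{k-1}).
\]

To recover the random matrix, list its noise variables in the order
\[
(\zeta_0,\zeta_1,\dots)=\Big(\frac{\fa(N)}2,\ \xi(N-1),\ \frac{\fa(N-1)}2,\ \dots,\ \xi(1),\ \frac{\fa(1)}2,\ 0,\ 0,\ \dots\Big).
\]
Let $\omega_N$ start at $0$, be linear on each half-cell, and have $\delta_m(\omega_N)=h^{1/2}\zeta_m$. Since $N^{-1/2}=h^{3/2}$, the matrix $P[\omega_N]$ is the $\Lambda\times\Lambda$ block of $M_N/(2\sqrt N)$. Hence, as kernels,
\begin{equation}\label{eq_M}
\M(T,\A,N)=\Phi(P[\omega_N])\qquad\text{whenever }k\ge2 .
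\end{equation}

\medskip

We now choose a topology on paths. Write $\osc(w,J)=\sup_Jw-\inf_Jw$. Let $\X$ be the space of continuous $w:\rr_{\ge0}\to\rr$ with $w(0)=0$ and $\osc(w,[m,m+1])=o(\sqrt m)$ as $m\to\infty$. For $n\in\nn$ put
\[
[w]_n=\sup_{m\in\zz_{\ge0}}\frac{\osc\big(w,[\frac mn,\frac{m+1}n]\big)}{\sqrt{n^2+m/n}} .
\]
These are norms, and $[w]_n\le[w]_1$. We give $\X$ the norm $[\,\cdot\,]_1$.

A path is \emph{polygonal} if it is piecewise linear with finitely many corners and is eventually constant. For $r\in\nn$, let $w^{(r)}$ interpolate $w$ linearly between the points $0,\frac1r,\frac2r,\dots,r$ and be constant afterwards. Then $w^{(r)}\to w$ locally uniformly, and $w^{(r)}$ oscillates no more than $w$ on each $[m,m+1]$. So $w^{(r)}\to w$ in $\X$, and $\X$ is separable. It also follows that
\begin{equation}\label{eq_small}
\lim_{n\to\infty}[w]_n=0\qquad\text{for every }w\in\X,
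\end{equation}
since this is clear for polygonal paths. We call $w$ \emph{$n$-tame} if $[w]_n\le1/32$. By \eqref{eq_small}, for each $w\in\X$ there is an $n$ such that all paths in a neighborhood of $w$ are $n$-tame.

\medskip

Section \ref{sec_det} bounds the matrices of $n$-tame paths, with constants of the form $e^{Cn^2}$, and finds their limit. Section \ref{sec_random} shows that $\omega_N$ converges to $W/\sqrt\beta$, and that the probability that it is not $n$-tame decays faster than $e^{-Cn^2}$ for every $C$.

\section{Convergence for deterministic paths}\label{sec_det}

\subsection{The quadratic form}

We extend $u\in\rr^\Lambda$ by zero to $\zz$ and identify it with the function equal to $u_j$ on $I_j$. Thus $\langle u,v\rangle=h\sum_ju_jv_j$. Let $\nabla u_j=(u_{j+1}-u_j)/h$, let $X$ be the diagonal matrix with entries $x_j$, and set
\[
\|\nabla u\|^2=h\sum_{j\in\zz}(\nabla u_j)^2,\qquad |u|_n^2=\|\nabla u\|^2+\langle u,(n^2+X)u\rangle .
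\]

\begin{lemma}\label{lem_form}
For all $w,\tilde w\in\X$, $n\in\nn$ and $u,v\in\rr^\Lambda$,
\begin{equation}\label{eq_form}
\big|\langle u,(H[\tilde w]-H[w])v\rangle\big|\le2\,[w-\tilde w]_n\,|u|_n\,|v|_n .
\end{equation}
If $w$ is $n$-tame, then
\begin{equation}\label{eq_coercive}
\langle u,(H[w]+n^2)u\rangle\ge\tfrac1{16}|u|_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $H[\tilde w]-H[w]$ is symmetric and depends only on $w-\tilde w$. It therefore suffices to prove \eqref{eq_form} for $\tilde w=0$ and $v=u$. We have
\[
\langle u,(H[0]-H[w])u\rangle=\sum_{m\ge0}F_m\,\delta_m(w),\qquad F_{2j}=u_j^2,\quad F_{2j+1}=u_ju_{j+1}.
\]
Let $\bar w$ interpolate $w$ linearly between the multiples of $1/n$, and let $\rho(x)=n^2+x$. By the definition of $[w]_n$,
\[
|\bar w'|\le[w]_n\,n\sqrt\rho\le[w]_n\,\rho,\qquad |w-\bar w|\le[w]_n\sqrt\rho .
\]
The first bound and $|u_ju_{j+1}|\le\frac12(u_j^2+u_{j+1}^2)$ give
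\[
\Big|\sum_mF_m\delta_m(\bar w)\Big|\le[w]_n\,h\sum_ju_j^2\,\frac{\rho(x_j-\frac h2)+2\rho(x_j)+\rho(x_j+\frac h2)}4\le[w]_n|u|_n^2,
\]
because the fraction equals $\rho(x_j)$. For $w-\bar w$, which vanishes at $0$, we sum by parts. As $F_{2j+1}-F_{2j}=hu_j\nabla u_j$ and $F_{2j}-F_{2j-1}=hu_j\nabla u_{j-1}$,
\[
\Big|\sum_mF_m\delta_m(w-\bar w)\Big|\le[w]_n\,h\sum_j\sqrt{\rho(x_j)}\,|u_j|\big(|\nabla u_j|+|\nabla u_{j-1}|\big)\le[w]_n|u|_n^2 .
\]
This proves \eqref{eq_form}.

Next, let $d_j=1-c_j$ for $-1\le j<N$, so that $(j+1)h^3/2\le d_j\le1$. The inequality $ab\ge\frac14(a^2+b^2)-\frac38(a-b)^2$, which is $(a+b)^2\ge0$ rearranged, yields
\begin{align*}
\langle u,H[0]u\rangle&=\frac1h\sum_{j=-1}^{N-1}\Big(\frac12(u_j-u_{j+1})^2+d_ju_ju_{j+1}\Big)\\
&\ge\frac18\|\nabla u\|^2+\frac1{4h}\sum_{j=0}^{N-1}(d_{j-1}+d_j)u_j^2\ \ge\ \frac18\|\nabla u\|^2+\frac14\langle u,Xu\rangle .
\end{align*}
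Thus $\langle u,(H[0]+n^2)u\rangle\ge\frac18|u|_n^2$, and \eqref{eq_coercive} follows from \eqref{eq_form}.
\end{proof}

\subsection{Bounds on exponentials and high powers}

\begin{lemma}\label{lem_heat}
Let $t>0$, let $w$ and $\tilde w$ be $n$-tame, and write $G_t=G_t[w]$. For all $x,x',y\ge0$,
\begin{align}
\|G_t[w]-G_t[\tilde w]\|_{\rm op}&\le8\pi e^{tn^2}[w-\tilde w]_1,\label{eq_lip}\\
|G_t(x,y)|&\le e^{Cn^2-t(x+y)/64},\label{eq_decay}\\
|G_t(x,y)-G_t(x',y)|&\le e^{Cn^2}\big(|x-x'|+h\big)^{1/2}.\label{eq_equi}
\end{align}
\end{lemma}

\begin{proof}
Write $H=H[w]$ and take $f,g\in\rr^\Lambda$ with $\|f\|=\|g\|=1$. By \eqref{eq_coercive} and the spectral theorem,
\begin{equation}\label{eq_smooth}
|G_sg|_n\le4e^{sn^2}\sup_{\mu\ge0}\sqrt\mu\,e^{-s\mu}\le2s^{-1/2}e^{sn^2},\qquad s>0 .
\end{equation}
Duhamel's formula reads
\[
\langle f,(G_t[w]-G_t[\tilde w])g\rangle=\int_0^t\big\langle G_s[w]f,\,(H[\tilde w]-H[w])\,G_{t-s}[\tilde w]g\big\rangle\dd s .
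\]
So \eqref{eq_lip} follows from \eqref{eq_form}, \eqref{eq_smooth} and $\int_0^t(s(t-s))^{-1/2}\dd s=\pi$.

For the decay, let $v=v(s)=e^{sX/16}G_sg$, $0\le s\le t$. Since $H$ is symmetric and tridiagonal,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|v\|^2=\Big\langle v,\Big(\frac X{16}-H\Big)v\Big\rangle+\frac2h\Big(\cosh\frac{sh}{16}-1\Big)\sum_jP_{j,j+1}v_jv_{j+1}.
\]
The first term is at most $n^2\|v\|^2$ by \eqref{eq_coercive}. Each half-cell used in $P$ lies in $[0,h^{-2}]$ and meets at most $n+2$ of the intervals in the definition of $[w]_n$. Hence $h|\delta_m(w)|\le\frac h{32}(n+2)\sqrt{n^2+h^{-2}}\le n^2$ and $|P_{j,j+1}|\le n^2$, so the second term is at most $Cn^2\|v\|^2$. By Gronwall's inequality, $u=G_tg$ satisfies $\|e^{tX/16}u\|\le e^{Cn^2}$. Together with \eqref{eq_smooth} and the Cauchy--Schwarz inequality, this gives
\begin{gather*}
u_i^2=\sum_{j\ge i}(u_j^2-u_{j+1}^2)\le2\|\nabla u\|\Big(h\sum_{j\ge i}u_j^2\Big)^{1/2}\le e^{Cn^2-tx_i/16},\\
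|u_i-u_j|\le\|\nabla u\|\,|x_i-x_j|^{1/2}\le e^{Cn^2}|x_i-x_j|^{1/2}.
\end{gather*}
Now $u(x)=\langle G_t(x,\cdot),g\rangle$, and $g$ is an arbitrary unit vector. Therefore
\[
\|G_t(x,\cdot)\|\le e^{Cn^2-tx/32},\qquad\|G_t(x,\cdot)-G_t(x',\cdot)\|\le e^{Cn^2}\big(|x-x'|+h\big)^{1/2}.
\]
Using these bounds at time $t/2$ in $G_t(x,y)=\langle G_{t/2}(x,\cdot),G_{t/2}(y,\cdot)\rangle$, we obtain \eqref{eq_decay} and \eqref{eq_equi}.
\end{proof}

The powers of $P$ also see the eigenvalues near $-1$. Their contribution is small because $\Phi(-1)=0$.

\begin{lemma}\label{lem_power}
Let $w$ and $w^-$ be $n$-tame, and suppose that $P[w^-]$ is $P[w]$ with the signs of its diagonal entries reversed. If $Th^{-2}\ge16$, then
\[
\big\|\Phi(P[w])-G_T[w]\big\|_{(T)}\le h^2e^{Cn^2}.
\]
\end{lemma}

\begin{proof}
Let $\tau=Th^{-2}$ and $\psi(\lambda)=\Phi(\lambda)-e^{-\tau(1-\lambda)}$. We have to bound $\psi(P)$ for $P=P[w]$. Put $s=1-|\lambda|\le1$, so that $|\lambda|\le e^{-s}$. If $\lambda\ge0$ and $m\in\{k-1,k\}$, the mean value theorem gives
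\[
0\le e^{-ms}-\lambda^m\le m(e^{-s}-1+s)e^{-(m-1)s}\le\tau s^2e^{-\tau s+4|s|}
\]
and $|e^{-ms}-e^{-\tau s}|\le2|s|e^{-\tau s+2|s|}$. If $\lambda<0$, then $|\Phi(\lambda)|=\frac12|s||\lambda|^{k-1}\le|s|e^{-\tau s+2|s|}$ and $e^{-\tau(1-\lambda)}\le e^{-\tau}$. In both cases, as $\tau\ge16$,
\begin{equation}\label{eq_scalar}
|\psi(\lambda)|\le(\tau s^2+2|s|)\,e^{-\tau s+\tau|s|/4}+e^{-\tau}\le\frac C\tau\,e^{-\tau s+\tau|s|/2}.
\end{equation}

Conjugation by the diagonal matrix with entries $(-1)^j$ turns $-P$ into $P[w^-]$. So \eqref{eq_coercive}, applied to $w$ and $w^-$, shows that $\tau s\ge-Tn^2$ at each eigenvalue $\lambda$ of $P$. At these points \eqref{eq_scalar} implies
\[
|\psi(\lambda)|\le\chi(\lambda):=Ch^2e^{Tn^2}\big(e^{-\tau(1-\lambda)/2}+e^{-\tau(1+\lambda)/2}\big).
\]
Expanding in eigenvectors and using the Cauchy--Schwarz inequality, we get
\[
|\psi(P)(x,y)|^2\le\chi(P)(x,x)\,\chi(P)(y,y).
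\]
Finally, by \eqref{eq_decay},
\[
\chi(P)(x,x)=Ch^2e^{Tn^2}\big(G_{T/2}[w](x,x)+G_{T/2}[w^-](x,x)\big)\le h^2e^{Cn^2-Tx/64}.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

For a polygonal path $z$, define a bounded operator on $L^2(\rr_{\ge0})$ by
\[
(U_T[z]g)(x)=\E_x\bigg[\mathbf 1_{\{\forall t\le T:\,B(t)\in\A\}}\exp\bigg(\int_0^T\Big(z'(B(t))-\frac{B(t)}2\Big)\dd t\bigg)g(B(T))\bigg],
\]
where $B$ is a Brownian motion started at $x$. Let $z_N$ agree with $z$ at the points $jh$, be constant on the first half of each $I_j$, and be linear on the second half. Then $z_N\to z$ uniformly, hence in $\X$, and $P[z_N]$ has zero diagonal.

\begin{lemma}\label{lem_donsker}
If $z$ is polygonal and $f,g\in C_c(\rr_{\ge0})$, then $\langle f,G_T[z_N]g\rangle\to\langle f,U_T[z]g\rangle$.
\end{lemma}

\begin{proof}
For large $N$, Lemma \ref{lem_power} applies with $w=w^-=z_N$ and a fixed $n$. So it suffices to prove the claim with $G_T[z_N]$ replaced by $P^m$, where $P=P[z_N]$ and $m\in\{k-1,k\}$. Let $S$ be a simple random walk started at $\lfloor x/h\rfloor$, and let $g_j$ be the average of $g$ over $I_j$. Then
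\[
(P^mg)(x)=\E\bigg[\mathbf 1_{\{S_0,\dots,S_m\in\Lambda\}}\,g_{S_m}\prod_{i=1}^m2P_{S_{i-1},S_i}\bigg],
\]
where $2P_{j,j+1}=c_j+h\big(z(jh+h)-z(jh)\big)$. Since $|2P_{j,j+1}|\le1+h^2\sup|z'|$, the variable under the expectation is bounded uniformly in $N$ and $x$.

Fix $x$. By Donsker's theorem and the Skorokhod representation, we may assume that $hS_{\lfloor t/h^2\rfloor}\to B(t)$ uniformly on $[0,T]$, almost surely. With probability one, neither the minimum nor the maximum of $B$ is an endpoint of $\A$, so the indicators converge. If $jh$ stays bounded, then
\[
h^{-2}\log(2P_{j,j+1})=\frac{z(jh+h)-z(jh)}h-\frac{jh}2+O(h).
\]
Moreover, $B$ spends zero time at the corners of $z$. So, on the event that $B$ stays in $\A$, the product tends to the exponential in the definition of $U_T[z]$, and $g_{S_m}\to g(B(T))$. Bounded convergence, in the expectation and then in $x$, finishes the proof.
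\end{proof}

\begin{proposition}\label{prop_det}
For every $w\in\X$ there is a continuous symmetric kernel $\K_T[w]$ with the following properties.
\begin{enumerate}[(a)]
\item $\|G_T[w_N]-\K_T[w]\|_{(T)}\to0$ whenever $w_N\to w$ in $\X$.
\item $\|U_T[w^{(r)}]-\K_T[w]\|_{\rm op}\to0$ as $r\to\infty$.
\item The operator $\K_T[w]$ is trace class, with trace $\int_0^\infty\K_T[w](x,x)\dd x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $n$ so that all paths near $w$ are $n$-tame, and let $w_N\to w$. By \eqref{eq_decay}, \eqref{eq_equi} and the Arzel\`a--Ascoli argument, every subsequence of the symmetric kernels $G_T[w_N]$ has a further subsequence that converges locally uniformly to a continuous kernel $\K$. By \eqref{eq_decay} it also converges in $\|\cdot\|_{(T)}$. Take $z=w^{(r)}$ with $r$ large. Apply \eqref{eq_lip} to $w_N$ and $z_N$, and pass to the limit with Lemma \ref{lem_donsker}. For $f,g\in C_c(\rr_{\ge0})$ we obtain
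\[
\big|\langle f,(\K-U_T[w^{(r)}])g\rangle\big|\le8\pi e^{Tn^2}\,[w-w^{(r)}]_1\,\|f\|\,\|g\| .
\]
Thus $\K$ is the limit of $U_T[w^{(r)}]$ in operator norm. In particular it depends neither on the subsequence nor on the sequence $w_N$. This proves (a) and (b).

Letting $N\to\infty$ in $G_T=G_{T/2}^2$ gives $\K_T[w](x,y)=\langle\K_{T/2}[w](x,\cdot),\K_{T/2}[w](y,\cdot)\rangle$. So $\K_T[w]$ is the square of a symmetric Hilbert--Schmidt operator. It is therefore trace class, and
\begin{equation}\label{eq_trace}
\Tr\K_T[w]=\iint\K_{T/2}[w](x,y)^2\dd x\dd y=\int\K_T[w](x,x)\dd x,
\end{equation}
which is (c).
\end{proof}

\section{Convergence for random paths}\label{sec_random}

\subsection{The partial sums of the noise}

Let $\omega_N^-$ be defined as $\omega_N$, with $-\fa$ in place of $\fa$. Let $\nu_N$ be the least $n$ such that both $\omega_N$ and $\omega_N^-$ are $n$-tame.

\begin{lemma}\label{lem_noise}
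Under Assumption \ref{ass}, $\omega_N\to W/\sqrt\beta$ in distribution in $\X$, and
\begin{equation}\label{eq_nu}
\sup_N\E\big[e^{\theta\nu_N^2}\big]<\infty\qquad\text{for every }\theta>0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\gamma\ge1/2$. We first remove the mean. If $m<N$, then $\zeta_m$ comes from an entry of index at least $N/2$, so $|\E\zeta_m|\le Ch$. If $m\ge N$, then $x\ge h^{-2}/2$ on the $m$-th half-cell, so $|\E\zeta_m|\le C\le Ch\sqrt x$. Hence the slope of $\E\omega_N$ at $x$ is at most $Ch^{1/2}\sqrt{1+x}$ in absolute value, and
\begin{equation}\label{eq_mean}
[\E\omega_N]_n\le Ch^{1/2}/n .
\end{equation}

Let $\hat\omega_N=\omega_N-\E\omega_N$. We claim that for all $0\le x<y$ and even $p\ge2$,
\begin{equation}\label{eq_osc}
\E\big[\osc(\hat\omega_N,[x,y])^p\big]\le\big(Cp^\gamma\sqrt{y-x}\,\big)^p .
\end{equation}
Indeed, $\hat\omega_N(y)-\hat\omega_N(x)=\sum_mt_m(\zeta_m-\E\zeta_m)$, where $t_m$ is $2h^{-1/2}$ times the length of the part of $[x,y]$ in the $m$-th half-cell. Thus $\sum t_m^2\le2(y-x)$. The oscillation is at most twice the largest absolute value of a partial sum of this series. By Doob's and Jensen's inequalities it is enough to bound $\E(\sum t_m\tilde\zeta_m)^p$, where $\tilde\zeta_m$ is the difference of two independent copies of $\zeta_m$. Let $Z_m$ be independent standard Gaussians. The odd moments of $\tilde\zeta_m$ and $Z_m$ vanish. For even $2\le q\le p$ we have $\E Z_m^q\ge(cq)^{q/2}$, and so
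\[
\E\tilde\zeta_m^{\,q}\le(Cq^\gamma)^q\le(Cp^{\gamma-1/2})^q\,\E Z_m^q .
\]
Expanding the $p$-th power and comparing term by term gives
\[
\E\Big(\sum t_m\tilde\zeta_m\Big)^p\le(Cp^{\gamma-1/2})^p\,\E\Big(\sum t_mZ_m\Big)^p\le(Cp^\gamma)^p\Big(\sum t_m^2\Big)^{p/2},
\]
which proves \eqref{eq_osc}.

Bounding the supremum in $[\,\cdot\,]_n$ by a sum, we get for even $p\ge4$
\[
\E\big([\hat\omega_N]_n^p\big)\le(Cp^\gamma n^{-3/2})^p\sum_{m\ge0}(1+m/n^3)^{-p/2}\le2n^3\,(Cp^\gamma n^{-3/2})^p .
\]
Use Markov's inequality with the largest even $p$ such that $64Cp^\gamma n^{-3/2}\le e^{-1}$. In view of \eqref{eq_mean}, for all large $n$ and all $N$,
\[
\pp\big([\omega_N]_n>\tfrac1{32}\big)\le\pp\big([\hat\omega_N]_n>\tfrac1{64}\big)\le2n^3\exp\big(-cn^{3/(2\gamma)}\big).
\]
The same holds for $\omega_N^-$, so $\pp(\nu_N>n)$ is at most twice the right-hand side. Since $3/(2\gamma)>2$, this proves \eqref{eq_nu}.

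Finally, the finite-dimensional distributions of $\hat\omega_N$ converge to those of $W/\sqrt\beta$, by Lyapunov's central limit theorem and $s_\fa^2/4+s_\xi^2=1/\beta$. Take $p=4$ in \eqref{eq_osc}. Kolmogorov's tightness criterion then gives convergence in $C[0,R]$ for each $R\in\nn$, so the stopped paths $\hat\omega_N(\cdot\wedge R)$ converge in distribution in $\X$. The same estimate gives
\[
\E\big([\hat\omega_N-\hat\omega_N(\cdot\wedge R)]_1^4\big)\le\sum_{m\ge R}\frac C{(1+m)^2}\le\frac CR .
\]
This bound also holds for $W$, which therefore lies in $\X$ almost surely. Letting $R\to\infty$ (see \cite[Theorem 3.2]{Bi}) and using \eqref{eq_mean} with $n=1$, we conclude that $\omega_N\to W/\sqrt\beta$.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{lem_ident}
Let $w=W/\sqrt\beta$. Almost surely, $\K_T[w]=K_\A(\cdot,\cdot;T)$ almost everywhere.
\end{lemma}

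\begin{proof}
Let $B$ be a Brownian motion started at $x$, independent of $W$, with local times $L_a$ on $[0,T]$. We need the classical fact that
\begin{equation}\label{eq_silt}
\E_x\exp\Big(\theta\int_\rr L_a^2\dd a\Big)<\infty\qquad\text{for every }\theta>0 .
\end{equation}
The expectation does not depend on $x$. To see that it is finite, note that $L_a\dd a/T$ is a probability measure. By Jensen's inequality the exponential is at most $T^{-1}\int L_ae^{\theta TL_a}\dd a$. By L\'evy's theorem \cite[Chapter VI]{RY}, the local time at the starting point has the law of $|Z|$, where $Z$ is centered Gaussian with variance $T$. So the strong Markov property gives
\[
\E_x\big[L_ae^{\theta TL_a}\big]\le\pp_x(B\text{ hits }a\text{ by time }T)\;\E\big[|Z|e^{\theta T|Z|}\big],
\]
which is integrable in $a$.

Now fix a trajectory of $B$ that stays in $\A$. Let $\Pi_r$ be the orthogonal projection of $L^2(\rr_{\ge0})$ onto the functions that are constant between consecutive multiples of $1/r$ and vanish beyond $r$. Set $Y=\beta^{-1/2}\int_0^\infty L_a\dd W(a)$. By the occupation times formula,
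\[
Y_r:=\int_0^T(w^{(r)})'(B(t))\dd t=\frac1{\sqrt\beta}\int_0^\infty(\Pi_rL)(a)\dd W(a).
\]
As functions of $W$, the variables $Y_r$ and $Y$ are centered Gaussian with variances at most $\|L\|^2/\beta$, and $Y_r\to Y$ in mean square. Hence $\E_W|e^{Y_r}-e^Y|$ tends to $0$ and is at most $2e^{\|L\|^2/(2\beta)}$.

Integrating \eqref{eq_K} over $y$ turns the bridge into the Brownian motion $B$. So \eqref{eq_silt} shows that $K_\A(\cdot,\cdot;T)$ is almost surely locally integrable. For $f,g\in C_c(\rr_{\ge0})$, dominated convergence and \eqref{eq_silt} give
\begin{multline*}
\E\big|\langle f,(U_T[w^{(r)}]-\U_\A(T))g\rangle\big|\\
\le\sup|g|\int|f(x)|\;\E_x\Big[\mathbf 1_{\{\forall t\le T:\,B(t)\in\A\}}\,\E_W|e^{Y_r}-e^Y|\Big]\dd x\longrightarrow0 .
\end{multline*}
Comparing with Proposition \ref{prop_det}(b), we find $\langle f,\K_T[w]g\rangle=\langle f,\U_\A(T)g\rangle$ almost surely. Countably many pairs $f,g$ determine a locally integrable kernel almost everywhere.
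\end{proof}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_kernel}}\label{sec_proof}

By Lemma \ref{lem_noise} and the Skorokhod representation in the separable space $\X$, we may assume that $\omega_N\to w=W/\sqrt\beta$ almost surely. The path $\omega_N$ determines $M_N$, $\omega_N^-$ and $\nu_N$, and this coupling does not depend on $T$ or $\A$. Put $\K_T=\K_T[w]$. By Lemma \ref{lem_ident} it is a kernel of $\U_\A(T)$. By \eqref{eq_M}, Lemma \ref{lem_power} and \eqref{eq_decay}, for large $N$,
\[
\|\M(T,\A,N)-G_T[\omega_N]\|_{(T)}\le h^2e^{C\nu_N^2},\qquad\|G_T[\omega_N]\|_{(T)}\le e^{C\nu_N^2}.
\]
By \eqref{eq_nu}, the first norm tends to $0$ in every $L^p$ and the second is bounded in every $L^p$. Proposition \ref{prop_det}(a) shows that $\|G_T[\omega_N]-\K_T\|_{(T)}\to0$ almost surely. By Fatou's lemma $\|\K_T\|_{(T)}$ has all moments, and by uniform integrability the last convergence holds in every $L^p$. This proves Theorem \ref{thm_kernel}.

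\medskip

If $f\in\mathcal S$, then $\int_0^\infty|f(x)|e^{-Tx/128}\dd x<\infty$. So both integrals in \eqref{eq_dictionary} are linear functionals of the kernel that are bounded for $\|\cdot\|_{(T)}$. Their values at $\K_T$ are the limits in parts (a) and (b) of Theorem \ref{thm_main}, by the symmetry of $\K_T$ and Proposition \ref{prop_det}(c). Thus (a) and (b) hold in every $L^p$ on one probability space. This implies joint convergence in distribution and convergence of all mixed moments. Finally, for $a\in I_j$ with $j<N$, the left-hand side of \eqref{eq_W} equals $\sqrt\beta\,\omega_N(x_j)+\sqrt{\beta h}\,\xi(N)$. The first term converges to $W(a)$ locally uniformly under our coupling, and the second tends to $0$ in probability. This proves Theorem \ref{thm_main}.\qed

\begin{rmk}
The limit in part (b) also equals $\int_0^\infty K_\A(x,x;T)\dd x$, which is the form used in \cite{GS}. Indeed, cutting the bridge in \eqref{eq_K} at time $T/2$ gives, almost surely for each $x$,
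\[
K_\A(x,x;T)=\int_0^\infty K_\A(x,y;T/2)\,K_\A(y,x;T/2)\dd y .
\]
Now integrate over $x$, and use Lemma \ref{lem_ident} at time $T/2$ together with \eqref{eq_trace}.
\end{rmk}

\end{document}
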